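# Barely lonely runners satisfy odd relations of polylogarithmic length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi, Gill, Kim and Bu proved that every set of $n\ge 11$ speeds with maximum loneliness at most $1/n$ satisfies a relation $\pm v_1\pm\dots\pm v_m=0$ with $m$ odd. Their bound is $m\le n$, and they showed that this is the limit of their method. We reduce the bound to $(\log n)^{O(1)}$, for maximum loneliness at most $C/n$ with any fixed $C$, and we find $n/(\log n)^{O(1)}$ disjoint relations of this kind. The main step is an inverse theorem which finds a large structured part of bounded rank in every such set.

## 1. Introduction

Let $\|x\|$ be the distance from $x$ to the nearest integer. For a set $V$ of $n$ positive integers, called speeds, put
$$\operatorname{ML}(V)=\max_{t\in\mathbb R}\ \min_{v\in V}\|tv\|.$$
The Lonely Runner Conjecture states that $\operatorname{ML}(V)\ge 1/(n+1)$. An *odd signed relation of length $m$* is an identity $\pm v_1\pm\dots\pm v_m=0$ with distinct $v_i\in V$ and $m$ odd.

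### Previous results

- Bedert [Be, Lemma 4.1] proved that $\operatorname{ML}(V)\gg n^{-1/2}$ if $V$ has no nontrivial relation with coefficients $0,\pm1$.
- Beck and Everett [BE] proved that $\operatorname{ML}(V)\le 1/(n+1)$ forces an integer relation $\sum a_vv=0$ with $\sum|a_v|$ odd and at most $2n+3$.
- Yi, Gill, Kim and Bu [YGKB, Theorem 1.14, Corollary 1.16] obtained an odd signed relation whenever $\operatorname{ML}(V)<\pi^{-1}\arctan(n^{-1/2})$. This covers $\operatorname{ML}(V)\le1/n$ for $n\ge11$. The bound on the length is $n$, and no Fourier certificate of their type gives less [YGKB, Theorem 1.19(a)].
- The same authors classified the sets with $\operatorname{ML}(V)<1/n$ for $4\le n\le7$. They conjectured that for every $n\ge4$ such a set has an odd signed relation of length $3$.

To my knowledge, no bound $o(n)$ on the length was known, even without conditions on parity or on the coefficients. For general $n$, Tao [Ta] and Bedert [Be] obtain stronger additive structure when $\operatorname{ML}(V)$ is very close to the trivial bound $1/(2n)$.

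### New results

**Theorem 1.** *For every $C\ge1$ there are $A$ and $n_0$ with the following property. If $|V|=n\ge n_0$ and $\operatorname{ML}(V)\le C/n$, then $V$ has an odd signed relation of length at most $(\log n)^A$. In fact it has at least $n/(\log n)^A$ such relations with pairwise disjoint sets of terms.*

So the tight instances and any counterexamples to the Lonely Runner Conjecture lie on $\exp((\log n)^{O(1)})$ explicit hyperplanes. The earlier results give exponentially many.

**Theorem 2 (inverse theorem).** *For every $C\ge1$ and $0<\alpha<1/2$ there are $A\ge1$ and $n_0$ with the following property. Let $|V|=n\ge n_0$ and $\operatorname{ML}(V)\le C/n$, and put $L=(\log n)^A$. Then there is a tuple $e=(e_1,\dots,e_d)$ of $d\le A$ speeds such that:*

*(a) At least $(1-\alpha)n/(2C)$ speeds have the form $(b\cdot e)/a$ with $b\in\mathbb Z^d$, $a\in\mathbb N$ and $a,|b|_\infty\le2^L$.*

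*(b) For some positive integer $M\le 2^L$, the progression*
$$P=\{(b\cdot e)/M:\ b\in\mathbb Z^d,\ |b|_\infty\le M^2\}$$
*has this property: at every time $t$, at least $n/L$ speeds $v\in V\cap P$ satisfy $\|tv\|<\alpha$.*

The order $n/C$ in (a) is best possible: take $\{1,\dots,\lceil n/C\rceil\}$ and add very rapidly growing speeds. Both theorems are asymptotic, and the exponent $A$ is large. The conjectured length $3$ remains open.

### Method

We place as many speeds as possible in a rational span of bounded rank. The remaining speeds are handled by a sieve whose error terms are controlled by a Sylvester–Gallai theorem (Section 5). If (b) fails, dividing a good time by a random prime of size about $n$ handles the structured speeds (Section 6). This last step is a form of the pre-jump of [BGGST].

## 2. Notation and quoted results

A vector $w\in\mathbb Q^s$ has *height at most $h$* if $w=b/a$ with $b\in\mathbb Z^s$, $a\in\mathbb N$ and $a,|b|_\infty\le2^h$. Its *denominator* is the least $a\in\mathbb N$ with $aw\in\mathbb Z^s$. For $g\in\mathbb Z^s$ put
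$$\operatorname{span}_h(g)=\{w\cdot g:\ w\text{ has height at most }h\}.$$
The tuple $g$ is *$h$-independent* if $b\cdot g\ne0$ for all nonzero $b\in\mathbb Z^s$ with $|b|_\infty\le2^h$.

A *condition of height at most $h$* on $x\in\mathbb R^s$ is a requirement $w\cdot x\bmod 1\in I$, where $w\neq0$ has height at most $h$ and $I$ is an arc. A set $E$ defined by finitely many conditions is periodic. We write $\operatorname{dens}(E)$ for its density in $\mathbb R^s$, and $\operatorname{dens}_g(E)$ for the density of $\{t\in\mathbb R:tg\in E\}$.

A distribution on $\{0,1\}^N$ is *$K$-wise independent* if any $K$ coordinates are jointly uniform. We use the prime number theorem and four other results.

- **(ETK)** The Erdős–Turán–Koksma inequality [DT]. Suppose the Fourier coefficients of a probability measure on $(\mathbb R/\mathbb Z)^s$ vanish for $0<|m|_\infty\le H$. Then the measure of every axis-parallel box is within $2^{O(s)}/H$ of its volume.
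- **(B)** Bazzi's theorem [Ba, Ra]. There is an absolute constant $c$ such that the following holds for $K\ge c\log^2(m/\varepsilon)$. Under any $K$-wise independent distribution, the probability that a CNF formula with $m$ clauses is true is within $\varepsilon$ of its probability under the uniform distribution.
- **(AGM)** [AGM]. If any $K$ coordinates of a distribution on $\{0,1\}^N$ are within $\varepsilon$ of uniform in total variation, then the distribution is within $N^{O(K)}\varepsilon$ of a $K$-wise independent one.
- **(BDWY)** [BDWY, Theorem 3.2]. Suppose a complex matrix with $N$ columns has at most three nonzero entries in each row and at least $k$ in each column, and the supports of any two columns share at most one row. Then its rank is at least $N-(3N/(2k))^2$.

Throughout, $n$ is large in terms of all fixed parameters.

## 3. Theorem 2 implies Theorem 1

Apply Theorem 2 with $\alpha=1/4$. Put $W=V\cap P$ and $m=\lceil L^2\rceil$.

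Call $S\subseteq W$ *separated* if the pairs $(|I|,\sum_{v\in I}v)$, for $I\subseteq S$, are all distinct. Then $2^{|S|}\le(n+1)(2nM^2+1)^d$, so $|S|\le m$. If $S$ is a maximal separated subset of some set, then every $v$ in that set can be written as
$$v=\sum_{s\in S}\varepsilon_ss,\qquad \varepsilon_s\in\{0,\pm1\},\qquad \sum_s\varepsilon_s=1.\tag{1}$$
The number of nonzero terms in (1) is odd.

Take a maximal family of disjoint odd signed relations of length at most $m^5$. It suffices to show that it has at least $n/m^6$ members. Suppose it has fewer.

Remove all their terms from $W$. Then successively remove maximal separated subsets $S_1,\dots,S_{m^4}$ of what is left, and call the remainder $W'$. We have
$$|W\setminus W'|\le n/m+m^5<n/L.$$

There is no integer relation $\sum_{v\in W'}a_vv=0$ with $\sum|a_v|$ odd and at most $m^4$. Otherwise, write it as a sum of $\sum|a_v|$ terms $\pm v$, and expand the $i$th term over $S_i$ by (1). This gives an odd signed relation of length at most $m^5$ that is disjoint from our maximal family.

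We now use the sign pattern exploited in [BE] and [YGKB]. Let $S$ be a maximal separated subset of $W'$, and let $J=m^3$. We have
$$\sin^{2J}(\pi x)=4^{-J}\sum_{|a|\le J}(-1)^a\binom{2J}{J+a}\exp(2\pi iax).$$
Every relation on $S$ with coefficients bounded by $J$ has even coefficient sum. Hence
$$\int_0^1\prod_{s\in S}\sin^{2J}(\pi st)\,dt\ge\left(4^{-J}\binom{2J}{J}\right)^{|S|}\ge(2J+1)^{-m}.$$

Choose $t$ where the integrand is at least $(2J+1)^{-m}$, and put $\theta_s=\|st-1/2\|$. Since $|\sin\pi st|=\cos\pi\theta_s\le\exp(-\pi^2\theta_s^2/2)$, the Cauchy–Schwarz inequality gives
$$\Big(\sum_s\theta_s\Big)^2\le\frac{m^2\log(2J+1)}{\pi^2J}\le\frac1{16}.$$
By (1), every $v\in W'$ has $\|tv-1/2\|\le1/4$. So fewer than $n/L$ elements of $W$ have $\|tv\|<1/4$, contrary to Theorem 2(b). ∎

The rest of the paper proves Theorem 2.

## 4. Preparations

### 4.1 Equidistribution with many denominators

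The conditions in the next lemma may have a common denominator doubly exponential in $h$. Bazzi's theorem lets us treat only a few denominators at a time.

**Lemma 3.** *Let $h$ be a large integer, let $s\le h$, and let $g\in\mathbb Z^s$ be $h^{12}$-independent. If $E\subseteq\mathbb R^s$ is defined by at most $2^h$ conditions of height at most $h$, then*
$$|\operatorname{dens}_g(E)-\operatorname{dens}(E)|\le2^{-h}.$$

*Proof.* Let $D=\operatorname{lcm}(1,\dots,2^h)$. We compare two laws for $x\in(\mathbb R/D\mathbb Z)^s$: the uniform law, and the law of $tg$ with $t$ uniform in $[0,D)$.

Working coordinatewise, put $X_0=\lfloor2^{5h}\{x\}\rfloor$. For each prime $p\le2^h$, let $X_p$ be $\lfloor x\rfloor$ modulo the largest power of $p$ dividing $D$. There are at most $2^h$ variables $X_i$, each with $N_i\le2^{5h^2}$ possible values. Under the uniform law they are independent and uniform.

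Replace $x$ by $\lfloor x\rfloor+2^{-5h}X_0$. This moves each form $w\cdot x$ in the definition of $E$ by at most $2^{-3h}$. Each form is uniform modulo $1$ under both laws, because $w\cdot g\ne0$. So the probability of $E$ changes by $O(2^{-2h})$. Each condition now depends only on $X_0$ and on the at most $h$ variables $X_p$ with $p$ dividing the denominator of $w$.

Label the values of $X_i$ by $0,\dots,N_i-1$. Encode $X_i$ by the first $6h^2$ binary digits of $(X_i+\theta_i)/N_i$, where the $\theta_i$ are independent and uniform in $[0,1)$. Multiplying the truncated number by $N_i$ and rounding down recovers $X_i$, except with probability at most $2^{-h^2}$.

Thus, up to probability $O(2^{-2h})$ under either law, $E$ is described by one CNF formula. It has $N\le2^{2h}$ bits and at most $2^{h+6h^2(h+1)}\le2^{h^4}$ clauses. Under the uniform law the bits are independent and uniform.

Put $K=h^9$. Any $K$ of the $X_i$ are determined by the cell of side $2^{-5h}$ containing $x$ modulo $D'$, for some divisor $D'\le2^{hK}$ of $D$. There are at most $2^{2h^{11}}$ cells. Under the second law, the Fourier coefficients of $x/D'\bmod1$ vanish for $0<|m|_\infty\le2^{h^{12}}$. By (ETK), any $K$ bits are therefore within $2^{-h^{12}/2}$ of uniform.

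By (AGM), the law of all the bits is within $2^{-2h}$ of a $K$-wise independent law. Now apply (B) with $\varepsilon=2^{-2h}$, which needs only $O(h^8)$-wise independence. The total error is $O(2^{-2h})$. ∎

### 4.2 A Sylvester–Gallai lemma with heights

The growth step below is a standard argument for two-query locally correctable codes; see for example [DGGW].

**Lemma 4.** *Let $0<\gamma<1$, let $n$ be large in terms of $\gamma$, and let $h\ge\log n$. Let $g$ be a tuple of at most $h$ integers and $W$ a set of at most $n$ integers. Suppose there are at least $\gamma n^2$ triples $\{v_1,v_2,v_3\}\subseteq W$, any two sharing at most one point, each satisfying an integer relation*
$$a_1v_1+a_2v_2+a_3v_3=b\cdot g,\qquad 0<|a_i|\le2^h,\quad |b|_\infty\le2^h.$$
*Then some tuple $f$ of at most $81/\gamma^2$ elements of $W$ satisfies $|W\cap\operatorname{span}_{h^4}(g,f)|\ge\gamma n/3$.*

*Proof.* Repeatedly delete a point lying in fewer than $\gamma n$ triples, together with its triples. This leaves a nonempty system of minimum degree at least $\gamma n$.

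We grow a set $F$, starting from one point. Call a triple *crossing* if it meets both $F$ and its complement. Suppose there are at least $\gamma n|F|/4$ crossing triples, and write each as $\{s,v,v'\}$ with $v\in F$ and $v'\notin F$. Some $s$ is used at least $\gamma|F|/4$ times, and the corresponding points $v'$ are distinct. Record $s$, and add these $v'$ to $F$.

The process stops after $O_\gamma(\log n)$ steps. Let $G$ consist of $g$, the initial point and the recorded points. Its length is $m=O_\gamma(h)$. Each step raises the height needed to express the elements of $F$ by at most $h+1$. So each $v\in F$ equals $\rho(v)\cdot G$ for some $\rho(v)\in\mathbb Q^m$ of height $O_\gamma(h^2)$.

At the end, crossing triples account for fewer than $\gamma n|F|/2$ of the at least $\gamma n|F|$ incidences with $F$. So more than $\gamma n|F|/6$ triples lie inside $F$. Deleting points again gives a nonempty system on some $F'\subseteq F$ with minimum degree at least $\gamma n/6$. In particular $|F'|\ge\gamma n/3$.

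Form the matrix with columns indexed by $F'$ and one row, with entries $a_1,a_2,a_3$, for each triple in $F'$. By (BDWY), its kernel has dimension at most $81/\gamma^2$.

For each such triple put $\kappa=\sum a_i\rho(v_i)-(b,0)$, so that $\kappa\cdot G=0$. Let $E\subseteq\mathbb Q^m$ be spanned by these vectors $\kappa$ and by the unit vectors corresponding to $g$. The images of the $\rho(v)$, $v\in F'$, in $\mathbb Q^m/E$ satisfy all the relations given by the matrix. So they span a space of dimension at most $81/\gamma^2$. Choose a tuple $f$ from $F'$ whose images form a basis.

Each $\rho(v)$ with $v\in F'$ is a combination of at most $m$ linearly independent vectors chosen from the $\rho(f_i)$, the $\kappa$ and those unit vectors. All these vectors have height $O_\gamma(h^2)$. By Cramer's rule, the coefficient vector has height $O_\gamma(h^3)\le h^4$. Taking the inner product with $G$ gives $v\in\operatorname{span}_{h^4}(g,f)$. ∎

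### 4.3 Choice of generators

Fix $C$, $\alpha$ and $V$ as in Theorem 2, and put $\delta=C/n$. A speed $v$ is *bad* at time $t$ if $\|tv\|\le\delta$. By hypothesis, some speed is bad at every time.

Choose an odd $R=R(C)\ge3$ with
$$\frac{(2C)^{R+1}}{(R+1)!}\le\tfrac12\exp(-2C).$$
Let $\gamma>0$ be sufficiently small in terms of $C$ and $\alpha$, and put $R'=R+\lceil81/\gamma^2\rceil$. For an integer $\ell$ write
$$\ell_1=(\ell^{13})^{12},\qquad \ell_2=\ell_1^{12}.$$

**Lemma 5.** *There are an integer $\ell$ with $\log n\le\ell\le(\log n)^{O(1)}$ and a nonempty tuple $e$ of $d=O(1)$ speeds with the following properties. The implied constants depend only on $C$ and $\gamma$.*

*(i) The tuple $e$ is $\ell_2$-independent.*

*(ii) For every tuple $f$ of at most $R'$ speeds, fewer than $\gamma n/3$ speeds lie in $\operatorname{span}_{\ell_2}(e,f)\setminus\operatorname{span}_\ell(e)$.*

*Proof.* Start with one speed and $\ell=\lceil\log n\rceil$. If (i) fails, use an offending relation to eliminate one entry of $e$. Otherwise, if (ii) fails, append an offending $f$ to $e$. In either case replace $\ell$ by $\ell_2^2$.

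The set $V\cap\operatorname{span}_\ell(e)$ never shrinks, and each step of the second kind adds at least $\gamma n/3$ speeds to it. So there are at most $3/\gamma$ steps of the second kind, and at most $3R'/\gamma$ of the first. ∎

Fix such $\ell$ and $e$, and partition $V$ into
$$V_0=V\cap\operatorname{span}_\ell(e),\qquad V_\partial=\big(V\cap\operatorname{span}_{\ell_1}(e)\big)\setminus V_0,\qquad V_1=V\setminus\operatorname{span}_{\ell_1}(e).$$
By (ii), $|V_\partial|\le\gamma n$.

## 5. Sieving the unstructured speeds

Put $c_0=\frac14\exp(-2C)$.

**Proposition 6.** *Let $\Omega\subseteq\mathbb R^d$ be defined by at most $2n$ conditions of height at most $\ell^{13}$. The times $t$ at which $te\in\Omega$ and no speed of $V_1$ is bad have density at least $c_0\operatorname{dens}(\Omega)-2^{-\ell^{13}/2}$.*

### 5.1 Typical and exceptional sets

The following terms apply to sets $T\subseteq V_1$ with $|T|\le R$. Call $T$ *free* if the tuple $(e,T)$ is $\ell_1$-independent, and *very free* if it is $\ell_2$-independent. Singletons are free. A *circuit* is a minimal set that is not free.

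For each $2\le j<R$, take a maximal family of circuits of size $j+1$ in which no two members share $j$ points. This family has fewer than $\gamma n^j$ members. Otherwise some $(j-2)$-set $T'$ lies in at least $\gamma n^2$ of them. Removing $T'$ leaves triples that satisfy the hypotheses of Lemma 4 with $W=V_1$, $g=(e,T')$ and $h=\ell_1$. The conclusion contradicts Lemma 5(ii).

*Mark* every $j$-subset of every member of this family. By maximality,
$$\text{every circuit of size } j+1\ge3\text{ contains a marked }j\text{-set}.\tag{2}$$

Call $T$ *typical* if it is very free and contains no marked set. Call it *exceptional* if it is free but not typical. Subsets of typical sets are typical.

If $T$ is not very free, then some $v\in T$ lies in $\operatorname{span}_{\ell_2}(e,T\setminus\{v\})$. Together with Lemma 5(ii) and the count of marked sets, this shows that
$$\text{only }O_C(\gamma n^j)\text{ of the }j\text{-subsets of }V_1\text{ are not typical}\qquad(j\le R).\tag{3}$$

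**Lemma 7.** *Let $Z\subseteq V_1$ be a set all of whose two-element subsets are free. Then*
$$\sum_{\substack{T\subseteq Z\\ T\text{ typical}}}(-1)^{|T|}\le\mathbf 1_{Z=\emptyset}+O_C(1)\cdot\#\{T\subseteq Z:\ T\text{ exceptional}\}.$$

*Proof.* The case $Z=\emptyset$ is clear. Otherwise fix $z\in Z$. As in the proof of Whitney's broken circuit theorem, cancel $T$ against $T\cup\{z\}$ whenever $z\notin T$ and both sets are typical.

Every uncancelled set omits $z$. Those of size $R$ contribute $-1$ and can be dropped. Those of smaller size for which $T\cup\{z\}$ is free inject into the exceptional sets. It remains to bound the size of
$$\mathcal B=\{T\subseteq Z\setminus\{z\}:\ T\text{ typical},\ |T|<R,\ T\cup\{z\}\text{ not free}\}.$$

Call a nontrivial integer relation *short* if its coefficients are at most $2^{2\ell_1+1}$ in absolute value. If $T$ is very free and $w\notin T$, then all short relations on $(e,T,w)$ involve $w$ and are proportional. Indeed, eliminating $w$ between two of them gives a relation on $(e,T)$ with coefficients at most $2^{\ell_2}$, which must be trivial.

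For $T\in\mathcal B$, let $S(T)$ be the set of elements of $T$ occurring in the short relation on $(e,T,z)$. It is nonempty. For $u\in S(T)$, let $F(T,u)$ be the set of $u'\notin T\setminus\{u\}$ such that
$$T'=(T\setminus\{u\})\cup\{u'\}\in\mathcal B\quad\text{and}\quad S(T')=(S(T)\setminus\{u\})\cup\{u'\}.$$
This set contains $u$, and it depends only on $T\setminus\{u\}$ and $S(T)\setminus\{u\}$.

Choose $u\in S(T)$ maximizing $|F(T,u)|$, and call the maximum $m(T)$. The *partners* of $T$ are $z$ and the elements of $F(T,u)\setminus\{u\}$. There are $m(T)$ partners, all in $Z\setminus T$.

For each partner $w$ there is a short relation on $(e,S(T),w)$. This is clear for $w=z$. For any other partner, eliminate $z$ between the relations belonging to $T$ and $T'$, both taken with coefficients at most $2^{\ell_1}$.

We assign to each pair $(T,w)$ an exceptional set $N\subseteq Z$.

1. If $T\cup\{w\}$ is free, take $N=T\cup\{w\}$. It has a short relation, so it is exceptional.
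2. Otherwise, by proportionality, $T\cup\{w\}$ contains a unique circuit $K$, and $w\in K\subseteq S(T)\cup\{w\}$. Since $K\subseteq Z$, we have $|K|\ge3$. By (2), $K\setminus\{s\}$ is marked for some $s\in K$. As $T$ is typical, $s\ne w$, so $s\in S(T)$. Take $N=(T\setminus\{s\})\cup\{w\}$. It is free and contains a marked set.

Let each $T\in\mathcal B$ send mass $1/m(T)$ to $N$ for each of its partners. The total mass is $|\mathcal B|$. A given $N$ receives at most $R$ through case 1.

For case 2, fix $w\in N$ and the subset $S(T)\setminus\{s\}$ of $N\setminus\{w\}$. There are at most $R2^R$ choices. These data determine the set $F=F(T,s)$. Each sender $T$ is determined by its element $s\in F$, and it sends $1/m(T)\le1/|F|$. So $N$ receives at most $R2^R$ through case 2. ∎

### 5.2 Proof of Proposition 6

Call $u,v\in V_1$ *neighbours* if $\{u,v\}$ is not free. Since singletons are free, we can then write $u=\rho_{u,v}\cdot(e,v)$ with $\rho_{u,v}$ of height at most $\ell_1$.

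Let $Z(t)$ be the set of speeds in $V_1$ that are bad at time $t$ and have no smaller bad neighbour. It satisfies the hypothesis of Lemma 7, and it is empty exactly when no speed of $V_1$ is bad.

For a property of $t$, let $\mu$ denote the density of the times that have this property and satisfy $te\in\Omega$. If $T$ is free, Lemma 3 with $g=(e,T)$ and $h=\ell^{13}$ gives
$$\mu(T\subseteq Z)\le\mu(\text{all of }T\text{ is bad})\le(2\delta)^{|T|}\operatorname{dens}(\Omega)+2^{-\ell^{13}}.\tag{4}$$

For $x\in\mathbb R^d$ and $v\in V_1$, let $y_v(x)$ be the density of those $\tau\in\mathbb R$ for which
$$\|\tau\|\le\delta\quad\text{and}\quad\|\rho_{u,v}\cdot(x,\tau)\|>\delta\ \text{ for all neighbours }u<v.$$
Then $0\le y_v\le2\delta$. If $T$ is very free, Lemma 3 with $h=\ell_1$ gives
$$\mu(T\subseteq Z)=\mathbb E_x\Big[\mathbf 1_\Omega(x)\prod_{v\in T}y_v(x)\Big]+O(2^{-\ell_1}),\tag{5}$$
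where $\mathbb E_x$ is the mean over a period.

Put $\Lambda(x)=\sum_{v\in V_1} y_v(x)\le2C$. By (3), Taylor's theorem and the choice of $R$,
$$\sum_{T\text{ typical}}(-1)^{|T|}\prod_{v\in T}y_v(x)=\sum_{j=0}^R\frac{(-\Lambda(x))^j}{j!}+O_C(\gamma+1/n)\ge2c_0-O_C(\gamma).$$
Now integrate Lemma 7 against $\mu$. Use (5) for the typical sets, and (3) and (4) for the exceptional ones. We obtain
$$\mu(Z=\emptyset)\ge\big(2c_0-O_C(\gamma)\big)\operatorname{dens}(\Omega)-O_C\big(n^R2^{-\ell^{13}}\big).$$
Since $\gamma$ is small and $\ell\ge\log n$, the proposition follows. ∎

### 5.3 The basic inequality and Theorem 2(a)

By Lemma 5(i), each $v\in V_0\cup V_\partial$ equals $w_v\cdot e$ for a unique $w_v$ of height at most $\ell_1$. For $v\in V_0$ the height is at most $\ell$. Put
$$B_v=\{x\in\mathbb R^d:\ \|w_v\cdot x\|\le\delta\},$$
so that $v$ is bad at time $t$ exactly when $te\in B_v$.

Let $\Omega_0$ be defined by at most $d$ conditions of height at most $\ell^{13}$, and suppose that $\operatorname{dens}(\Omega_0)\ge2^{-\ell^{12}}$. Let $x$ be uniform in $\Omega_0$, modulo a common period of all the sets involved. Then, uniformly in $\Omega_0$,
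$$c_0\Pr(x\notin B_v\text{ for all }v\in V_0)\le\sum_{v\in V_\partial}\Pr(x\in B_v)+o(1).\tag{6}$$

To see this, apply Proposition 6 to $\Omega=\Omega_0\setminus\bigcup_{v\in V_0}B_v$. At each time counted there, some speed of $V_\partial$ must be bad. So these times have density at most $\sum_{v\in V_\partial}\operatorname{dens}_e(\Omega_0\cap B_v)$. Apply Lemma 3 with $h=\ell_1$ to each term, and divide by $\operatorname{dens}(\Omega_0)$.

Taking $\Omega_0=\mathbb R^d$ in (6) gives $c_0(1-2\delta|V_0|)\le2C\gamma+o(1)$. For small $\gamma$ this yields $|V_0|\ge(1-\alpha)n/(2C)$, which is Theorem 2(a).

## 6. The structured speeds: proof of Theorem 2(b)

### 6.1 The progression and a random region

Call a prime *special* if it is at most $\ell^3$, or if it divides the denominator of $w_v$ for at least $n/\ell^3$ speeds $v\in V_0$. Each of these denominators has at most $\ell$ prime factors, so there are at most $2\ell^4$ special primes.

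Let $M_0$ be the product, over the special primes $p$, of the largest power of $p$ not exceeding $2^\ell$. For integers $\ell^5\le k\le\ell^{10}$ put $M_k=M_0\,k!$. Then $\log M_k\le2k\log k$. Define $P$ as in Theorem 2 with
$$M=M_{\ell^{10}}\le2^{\ell^{11}}.$$

Suppose, for a contradiction, that at some time $t_0$ the set
$$Y=\{v\in V\cap P:\ \|t_0v\|<\alpha\}$$
has fewer than $n/\ell^{12}$ elements. Note that $Y\subseteq V_0\cup V_\partial$. We construct a random $\Omega_0$ for which (6) fails on average.

Put $Q=\alpha/(4\delta)=\alpha n/(4C)$. Let $q$ be uniform among the non-special primes in $[Q,2Q]$. There are at least $Q/(2\log Q)$ of them, and none divides $M$. We have $q\delta\le\alpha/2$, and
$$\Pr(q\mid N)\le\frac{2\log|N|}{Q}\qquad\text{for every integer }N\neq0.\tag{7}$$

Independently, choose an integer $k\in[\ell^5,\ell^{10}]$ with probability $\pi_k$ proportional to $1/k$. The normalizing sum is at least $5\log\ell\ge\frac12\log k$, so
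$$\pi_k\log M_k\le4.\tag{8}$$

Let
$$\Omega_0=\{x:\ qx\in t_0e+[-1/M_k,1/M_k]^d+M_k\mathbb Z^d\}.$$
This set is defined by $d$ conditions on the forms $qx_i/M_k$, and it has density $(2/M_k^2)^d$. So (6) applies for each $k$ and $q$, and it remains true after averaging over them. A uniform point of $\Omega_0$ is
$$x=\xi/q,\qquad \xi=t_0e+u+M_kz,$$
where $u$ is uniform in $[-1/M_k,1/M_k]^d$ and $z\in\mathbb Z^d$ is uniform modulo a sufficiently divisible integer. From now on $B_v$ also denotes the event $x\in B_v$.

For $v\in V_0\cup V_\partial$, write $M_kw_v=b/a$, where $a$ is the denominator, and put $\sigma=|w_v|_\infty/M_k$. For fixed $k$ and $q$ we have three estimates.

**(E1)** If $q$ does not divide all entries of $b$, then $\Pr(B_v)\le2\delta+1/(aq)$.

Indeed, $b\cdot z/(aq)$ is then uniform on the subgroup of $\mathbb R/\mathbb Z$ of order $aq$.

**(E2)** In all cases $\Pr(B_v)\le2\delta+1/\max(a,\sigma)$.

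Indeed, $b\cdot z/(aq)$ is uniform on a subgroup of order at least $a$, which gives the bound $2\delta+1/a$. Varying one coordinate of $u$ moves $w_v\cdot x$ uniformly over an interval of length $2\sigma/q$, which gives the bound $2\delta+q\delta/\sigma$.

**(E3)** If $a=1$, $\sigma<\ell^{-5}$ and $v\notin Y$, then $\Pr(B_v)=0$.

Indeed, in this case $v\in P$, so $\|w_v\cdot\xi\|\ge\|t_0v\|-d\sigma>\alpha/2$. But $B_v$ implies $\|w_v\cdot\xi\|\le q\delta\le\alpha/2$.

### 6.2 The speeds in $Y$ and $V_\partial$

**Lemma 8.** *We have $\sum_{v\in Y}\Pr(B_v)=o(1)$, and $\Pr(B_v)\le100/Q$ for every $v\in V_\partial\setminus Y$.*

*Proof.* Fix $v$. Write $a_k,\sigma_k$ for $a,\sigma$, and put $m_k=\max(a_k,\sigma_k)$. Then $|b|_\infty=a_k\sigma_kM_k^2\le(m_kM_k)^2$. By (7), (E1) and (E2),
$$\Pr(B_v\mid k)\le2\delta+\frac1Q+\frac{4\log(m_kM_k)}{Qm_k}\le\frac6Q+\frac{4\log M_k}{Qm_k}.$$
This is $O(\ell^{11}/Q)$, which proves the first claim.

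For $v\notin Y$, (E3) and (8) give
$$\Pr(B_v)\le\frac6Q+\frac{16}Q\bigg(\sum_{k:\,a_k>1}\frac1{a_k}+\sum_{k:\,\sigma_k\ge\ell^{-5}}\min(1,1/\sigma_k)\bigg).$$
The second sum is at most $3$, because $\sigma_{k+1}=\sigma_k/(k+1)$ and $k\ge\ell^5$.

For the first sum, note that $a_{k+1}=a_k/\gcd(a_k,k+1)$. Let $a_*$ be the least value of $a_k$ exceeding $1$, if there is one. The distinct values exceeding $1$ form a divisibility chain, so they are at least $a_*,2a_*,4a_*,\dots$. Each is a multiple of $a_*$, so it persists for at most $a_*$ consecutive values of $k$. Hence the first sum is at most $2$, and $\Pr(B_v)\le86/Q$. ∎

### 6.3 The speeds in $V_0$

**Lemma 9.** *With probability at least $\exp(-6C)-o(1)$, none of the events $B_v$ with $v\in V_0$ occurs.*

*Proof.* For $v\in V_0$ we have $\sigma\le2^\ell/k!<\ell^{-5}$. By (E3) and Lemma 8, it suffices to treat the speeds with $a>1$. Fix $k$, and let $U$ be the set of these speeds. All estimates below are uniform in $k$.

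For $v\in U$ write
$$M_kw_v=\frac{c_v}{a_v}\,\bar w_v,$$
where $\bar w_v\in\mathbb Z^d$ is primitive and $a_v,c_v$ are coprime positive integers. Then $a_v,|\bar w_v|_\infty\le2^\ell$, and no special prime divides $a_v$. So $a_v$ has at most $\ell$ prime factors, all exceeding $\ell^3$. Call distinct $v,v'\in U$ *linked* if $\gcd(a_v,a_{v'})>1$. Each $v$ is linked to at most $n/\ell^2$ others.

Let $U_q=\{v\in U:q\nmid a_vc_v\}$. Since $q\nmid M_k$ and $w_v$ has height at most $\ell$, (7) gives $\Pr(v\notin U_q)=O(\ell/Q)$. By (E2), the probability that $B_v$ occurs for some $v\in U\setminus U_q$ is $O(n\ell^{-2}/Q)=o(1)$. It remains to treat $U_q$.

*Step 1: comparison with independent events.* We use the usual comparison from the local lemma and the Chen–Stein method. Condition on $\omega=(q,u,z\bmod q)$. For $v\in U_q$, the event $B_v$ now depends only on $z\bmod a_v$. By the Chinese remainder theorem, it is independent of the family of all $B_{v'}$ with $v'\in U_q\setminus\{v\}$ not linked to $v$.

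Put $p_v=\Pr(B_v\mid\omega)$, so that $p_v\le2\delta+1/a_v\le1/2$. Let $s_v$ be the conditional probability that $B_{v'}$ occurs for some $v'\in U_q$ linked to $v$.

Order $U_q$, and let $G$ be the event that no $B_{v'}$ with $v'$ before $v$ occurs. Dropping the linked speeds from the definition of $G$ shows that
$$\Pr(B_v\cap G\mid\omega)\le p_v\big(\Pr(G\mid\omega)+s_v\big).$$
By induction,
$$\Pr(\text{no }B_v\text{ with }v\in U_q\text{ occurs}\mid\omega)\ge\prod_{v\in U_q}(1-p_v)-\sum_{v\in U_q}p_vs_v.$$

By (E1), $\mathbb E\sum p_v\le n(2\delta+\ell^{-3}/Q)\le3C$. Since $1-p\ge\exp(-2p)$ for $0\le p\le1/2$, Jensen's inequality shows that the product has mean at least $\exp(-6C)$. So it suffices to prove
$$\mathbb E\sum_{v\in U_q}p_vs_v=o(1).\tag{9}$$

*Step 2: two copies.* Let $D$ be the least common multiple of the $a_v$, $v\in U$. Choose $\zeta,\zeta'\in\mathbb Z^d$ uniformly modulo $D$, independently of each other and of $q,u$. Then choose $\eta\in\mathbb Z^d$ uniformly modulo $q$. Take $z,z'$ with
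$$z\equiv z'\equiv\eta\pmod q,$$
and with $z\equiv\zeta$ and $z'\equiv\zeta'$ modulo the part of $D$ prime to $q$. Define $\xi'$ and $B'_v$ using $z'$ in place of $z$.

Given $\omega$, the families $(B_v)_{v\in U_q}$ and $(B'_v)_{v\in U_q}$ are independent copies of each other. So the left side of (9) equals
$$\sum_{v\in U}\Pr\big(v\in U_q,\ B_v\text{ occurs, and }B'_{v'}\text{ occurs for some linked }v'\in U_q\big).\tag{10}$$

Fix $u,\zeta,\zeta'$, so that only $q$ and $\eta$ are random. For $v,v'\in U_q$ write
$$w_v\cdot\xi=r+\phi,\qquad w_{v'}\cdot\xi'=r'+\phi',\qquad r,r'\in\mathbb Z,\quad \phi,\phi'\in[-\tfrac12,\tfrac12).$$
The numbers $\phi,\phi'$ do not depend on $q$ or $\eta$. Since $q\delta<1/2$, the event $B_v$ implies $q\mid r$, and $B'_{v'}$ implies $q\mid r'$.

Modulo $q$, the integers $r$ and $r'$ are affine functions of $\eta$ whose linear parts are nonzero multiples of $\bar w_v$ and $\bar w_{v'}$. In particular, given $q$, the event $q\mid r$ has probability $1/q$.

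Call $v$ *degenerate* if $\bar w_v\cdot(\zeta-\zeta')\equiv0\pmod p$ for some prime $p\mid a_v$. This depends only on $\zeta,\zeta'$, and it has probability at most $\ell\cdot\ell^{-3}$. So the degenerate $v$ contribute at most $n\ell^{-2}/Q=o(1)$ to (10).

*Step 3: linked pairs.* We claim that if $v$ is not degenerate and $v'$ is linked to $v$, then
$$\Pr(v,v'\in U_q,\ q\mid r,\ q\mid r')=O(\ell/Q^2).\tag{11}$$

Suppose first that $w_v$ and $w_{v'}$ are not parallel. Then $(\bar w_v,\bar w_{v'})$ has a nonzero $2\times2$ minor of absolute value at most $2^{2\ell+1}$. If $q$ does not divide this minor, the two congruences hold with probability $1/q^2$. By (7), $q$ divides it with probability $O(\ell/Q)$, and in that case we use the bound $1/q$. This gives (11).

Now suppose they are parallel. Then $jw_{v'}=j'w_v$ for coprime integers $j,j'$ of absolute value at most $2^{2\ell}$. Put
$$\Delta=j'\phi-j\phi'=j'M_kw_v\cdot(z-z')-j'r+jr'.$$
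The first expression shows that $\Delta$ does not depend on $q$ or $\eta$, and that $|a_v\Delta|\le2^{3\ell}$. The second shows that $a_v\Delta$ is an integer, and that it is divisible by $q$ whenever $q\mid r$ and $q\mid r'$.

We check that $\Delta\ne0$. Let $p$ be a prime dividing both $a_v$ and $a_{v'}$. One of $j,j'$ is prime to $p$. So the vector $j'M_kw_v=jM_kw_{v'}$ is $\bar w_v$ times a rational number whose denominator is divisible by $p$. Since $v$ is not degenerate, $p\nmid\bar w_v\cdot(z-z')$. Hence $\Delta$ is not an integer.

By (7), $q$ divides $a_v\Delta$ with probability $O(\ell/Q)$. Given such a $q$, the event $q\mid r$ has probability $1/q$. This proves (11).

There are at most $n^2/\ell^2$ linked ordered pairs. So (10) is at most $o(1)+O(n^2/(\ell Q^2))=o(1)$, which proves (9) and the lemma. ∎

### 6.4 Conclusion

Insert Lemmas 8 and 9 into the averaged form of (6). This gives
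$$c_0\exp(-6C)\le\frac{100\gamma n}{Q}+o(1)=\frac{400C\gamma}{\alpha}+o(1),$$
which is false when $\gamma$ is small in terms of $C$ and $\alpha$.

So at every time, at least $n/\ell^{12}$ speeds $v\in V\cap P$ satisfy $\|tv\|<\alpha$. By Lemma 5 we can choose $A=A(C,\alpha)$ with $d\le A$ and $\ell^{12}\le(\log n)^A$. This proves Theorem 2, and with it Theorem 1. ∎
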